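\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\m}{\mathcal}
\newcommand{\E}{\mathsf{E}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}

\title[The Hajnal--Rothschild problem: a short proof]{A short proof of the
Frankl--Kupavskii theorem on the Hajnal--Rothschild problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that among any $s+1$ members of $\ff\subset\binom{[n]}{k}$ some two have
at least $t$ common elements. Frankl and Kupavskii proved that, in a wide range
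of parameters, every largest such family is a union of $s$ families of the form
$\{F:|F\cap X|\ge t+x\}$ with $|X|=t+2x$. We give a short proof of their
theorem, valid for $n>2k+C(k-t)\max\{t^{4/5}s^{1/5},\,s\log_2^4n\}$. This range
is slightly wider than the original one. We sort the members of $\ff$ by the
size of the smallest spread kernel that they contain. A single counting lemma
then replaces both the iterative spread approximation and the peeling.
\end{abstract}

\maketitle

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$ and denote by $\aaa$ the family $\binom{[n]}{k}$
of all $k$-element subsets of $[n]$. Two sets \emph{$t$-intersect} if they have
at least $t$ common elements. A family is \emph{$t$-intersecting} if any two of
its members $t$-intersect, and it is a \emph{$t$-matching} if no two distinct
members do. Let $\nu(\ff,t)$ be the largest size of a $t$-matching contained in
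$\ff$. The Hajnal--Rothschild problem asks for the largest $\ff\subset\aaa$ with
$\nu(\ff,t)\le s$.

The case $s=1$ is classical.

\begin{thm}[Erd\H os, Ko and Rado \cite{EKR}]
For $k\ge t\ge1$ and $n\ge n_0(k,t)$, a $t$-intersecting family
$\ff\subset\aaa$ has at most $\binom{n-t}{k-t}$ members.
\end{thm}

Frankl \cite{F78} and Wilson \cite{W} showed that one can take
$n_0(k,t)=(k-t+1)(t+1)$. Below this value the \emph{Frankl families}
\[
\m D_X:=\{F\in\aaa:|F\cap X|\ge t+x\},\qquad
X\subset[n],\quad |X|=t+2x,\quad 0\le x\le k-t,
\]
come into play. We call $X$ the \emph{support} and $x$ the \emph{parameter} of
$\m D_X$. These families are $t$-intersecting, and Ahlswede and Khachatrian
\cite{AK} proved that one of them is always extremal. Kupavskii and Shubin
\cite{KS} recently gave a short proof of this, based on shifting.

The case $t=1$ is the subject of the Erd\H os Matching Conjecture, which
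Erd\H os \cite{E} confirmed for large $n$. The next theorem covers both cases.

\begin{thm}[Hajnal and Rothschild \cite{HR}]
Let $k>t\ge1$, $s\ge1$ and $n>n_0(k,t,s)$. Among the families $\ff\subset\aaa$
with $\nu(\ff,t)\le s$, the maximum size is attained by the family of all
$k$-sets containing one of $s$ fixed pairwise disjoint $t$-sets.
\end{thm}

See Cao, Lu and Zhang \cite{CLZ} for a stability version. For smaller $n$ the
natural candidates are the following.

\begin{const}\label{const}
Take $s$ Frankl families, not necessarily distinct, and form
$\m U=\m D_{X_1}\cup\ldots\cup\m D_{X_s}$. Equivalently, $\m U$ consists of the
$k$-sets that contain a member of one of the \emph{cliques}
$\binom{X_i}{t+x_i}$, where $|X_i|=t+2x_i$.
\end{const}

Two of any $s+1$ members of $\m U$ lie in the same Frankl family, so
$\nu(\m U,t)\le s$. Let $h(n,k,t,s)$ be the largest size of such a union. The
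purpose of this paper is to give a short proof of the following theorem.

\begin{thm}\label{thmmain}
There is an absolute constant $C$ with the following property. Let
$k\ge t\ge1$, $s\ge1$ and
\begin{equation}\label{eqrange}
n>2k+C(k-t)\max\big\{t^{4/5}s^{1/5},\ s\log_2^4n\big\}.
\end{equation}
Then every $\ff\subset\aaa$ with $\nu(\ff,t)\le s$ satisfies
$|\ff|\le h(n,k,t,s)$. Equality is possible only if $\ff$ is as in
Construction~\ref{const}.
\end{thm}

This is the main theorem of Frankl and Kupavskii \cite{FK}, who proved it for
$t\ge2$ and with an additional factor $\log_2n$ in the first term of the
maximum.

Their proof uses the spread approximation method of Kupavskii and Zakharov
\cite{KZ}. It first approximates $\ff$ by a family of sets of size close to $t$,
alternating many times between a density increment and a new approximation.
This iterative procedure was later developed for permutations in
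\cite{KKLS,Sae}. The approximating family is then simplified by peeling and
analysed by induction on $s$, with separate arguments for large and small $t$.

We construct no approximating family. We attach to each member of $\ff$ a
\emph{smallest} subset that is the kernel of a spread subfamily. Minimality
alone gives the degree bound that peeling is designed to provide
(Lemma~\ref{lemdeg}), and gives it for kernels of every size. One count
(Lemma~\ref{lemcount}) then both disposes of the large kernels and finds the
cliques among the small ones. All $s$ and $t$ are treated together. The only
external result that we use is the spread lemma.

Several ingredients are not new. Minimal kernels go back to the delta-system
method, see \cite{DEF} and the survey \cite{Kup}. Lemma~\ref{lemext} is a
variant, with a shorter proof, of a lemma in \cite[Section~5.2]{FK}. The count
in Lemma~\ref{lemcount} is adapted from \cite[Sections~5.1 and~6.2]{FK}, and a
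similar device appears in \cite{KKLS}. Adding a random Frankl family, choosing
sets greedily from dense cliques and the final exchange argument follow
\cite[Sections~6.3 and~7]{FK}. What we add is the decomposition by the size of
the smallest kernel, and the shorter route through these ingredients that it
makes possible.

In \cite{FK} the maximum defining $h$ is taken over pairwise disjoint supports.
The following fact, also from \cite{FK}, shows that this gives the same number
whenever the supports of an optimal union fit disjointly into
$[n]$.\footnote{When they do not fit, overlaps have to be allowed in the
statement. For example, $s=3$, $k=t+10$, $n=3t$ satisfy the assumptions of
\cite{FK} for large $t$. Disjoint supports then force $x_1=x_2=x_3=0$ and give at
most $3\binom{2t}{10}$ sets, while one Frankl family with $x=1$ has at least
$(t+2)\binom{2t-2}{9}=(5+o(1))\binom{2t}{10}$ members.}

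\begin{prop}
If $|X_1|+\ldots+|X_s|\le n$ in Construction~\ref{const}, then the supports can
be replaced by pairwise disjoint sets of the same sizes without decreasing
$|\m U|$.
\end{prop}

\begin{proof}
Suppose that $a\in X_1\cap X_2$. Then some $b\in[n]$ lies in no $X_i$. Put
$X_1'=(X_1\setminus\{a\})\cup\{b\}$ and $\m V=\bigcup_{i\ge2}\m D_{X_i}$.
Replacing $b$ by $a$ maps $\m D_{X_1'}\setminus\m D_{X_1}$ injectively into
$\m D_{X_1}\setminus\m D_{X_1'}$, and it keeps members of $\m V$ in $\m V$.
Hence $|\m D_{X_1'}\cap\m V|\le|\m D_{X_1}\cap\m V|$. So replacing $X_1$ by
$X_1'$ does not decrease $|\m U|$, and it enlarges the union of the supports.
Repeat until the supports are disjoint.
\end{proof}

\subsection{Organization of the paper}
Section~\ref{secspread} contains the facts about spread families that we need.
In Section~\ref{secout} we outline the proof and fix the parameters. Kernels and
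levels are introduced in Section~\ref{seckernel}, and the sets of a given level
are counted in Section~\ref{seccount}. Theorem~\ref{thmmain} is proved in
Section~\ref{secmain}.

\section{Spread families}\label{secspread}

For a family $\m G$ and sets $Q\subset W$ we use the notation of \cite{FK}:
\begin{align*}
\m G[Q]&:=\{F\in\m G:Q\subset F\},&
\m G(Q)&:=\{F\setminus Q:F\in\m G[Q]\},\\
\m G[Q,W]&:=\{F\in\m G:F\cap W=Q\},&
\m G(Q,W)&:=\{F\setminus Q:F\in\m G[Q,W]\}.
\end{align*}
A non-empty family $\m P$ is \emph{$r$-spread} if
$|\m P[Z]|\le r^{-|Z|}|\m P|$ for every set $Z$. In particular,
$\{\emptyset\}$ is $r$-spread for every $r$. The definition immediately gives
the following.

\begin{obs}\label{obshalf}
If $\m P$ is $r$-spread, $\m P'\subset\m P$ and $|\m P'|\ge|\m P|/2$, then
$\m P'$ is $(r/2)$-spread.
\end{obs}

The spread lemma is due to Alweiss, Lovett, Wu and Zhang \cite{ALWZ}. We use it
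in the sharper form proved by Rao \cite{Rao}; see also
\cite[Theorem~3 and Section~4]{Bell}.

\begin{thm}[The spread lemma]\label{thmspread}
There is an absolute constant $C_0\ge8$ with the following property. Let
$k\ge2$ and $\theta,\varepsilon\in(0,1/2]$. Let $\m P$ be an $r$-spread family
of subsets of $[n]$ of size at most $k$, where
$r\ge C_0\theta^{-1}\log_2(k/\varepsilon)$. If each element of $[n]$ is put into
$W$ independently with probability $\theta$, then $W$ contains a member of
$\m P$ with probability at least $1-\varepsilon$.
\end{thm}

\section{Proof outline and parameters}\label{secout}

From now on $\ff\subset\aaa$ is a family of maximum size with
$\nu(\ff,t)\le s$. It suffices to show that $\ff$ is contained in a union of $s$
Frankl families, since by maximality it then equals that union. If $k=t$, then
$|\ff|=\nu(\ff,t)\le s$ and every one-member family is a Frankl family. So we
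assume that $k>t$.

Each member of $\ff$ will be given a level $m$, meaning that its smallest kernel
has size $t+m$. The number of members of level $m$ decays exponentially once $m$
passes a threshold $\ell$. Below the threshold, the kernels inherit the
condition $\nu(\cdot,t)\le s$, and we find $s$ cliques dense in kernels, one
after another. Finally, a member of $\ff$ outside the corresponding Frankl
families would force $\ff$ to miss more sets inside them than it has outside.

Put
\[
d=k-t,\qquad p=\frac{2d}{n-2k},\qquad
\ell=\big\lceil200(tp+\log_2n)\big\rceil,\qquad r=C_0s\ell .
\]
By \eqref{eqrange} we have $st^4p^5\le(2/C)^5$ and $sp\log_2^4n\le2/C$. Hence
$s\ell^4p$ is as small as we wish when $C$ is large, and we choose $C$ so that
\begin{equation}\label{eqsmall}
\ell^3rp\le10^{-3}.
\end{equation}
This is the only use of \eqref{eqrange}. Note that $\ell\ge200$ and
$n>1/p\ge1000r\ge 6s$.

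For $m\ge0$ let $N_m$ be the number of $k$-sets containing a given
$(t+m)$-set. Thus $N_m=\binom{n-t-m}{d-m}$ for $m\le d$, and $N_m=0$ for $m>d$.
Since $(d-m)/(n-t-m)\le p$ for $m\le d$, we have
\begin{equation}\label{eqN}
N_{m+1}\le pN_m .
\end{equation}
We measure sizes in the unit
\[
M:=\max_{0\le m<\ell}\binom{t+2m}{m}N_m\ \ge\ N_0 .
\]

\begin{obs}\label{obscell}
Let $Q\subset W\subset[n]$, where $|Q|=t+x$, $0\le x\le d$ and $|W|\le2k+d$.
Then $\aaa(Q,W)$ is $p^{-1}$-spread and has at least
$(1-p)^{|W\setminus Q|}N_x$ members.
\end{obs}

\begin{proof}
The family consists of all $(d-x)$-subsets of a set of size
$n-|W|\ge(n-2k)/2=d/p$, so it is $p^{-1}$-spread. Deleting one of $v\ge d/p$
points multiplies the number of $(d-x)$-subsets by $1-(d-x)/v\ge1-p$. Apply this
to the points of $W\setminus Q$ in turn.
\end{proof}

The maximality of $\ff$ enters through the next lemma.

\begin{lem}\label{lemroom}
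If $\m U$ is a union of $q\le s$ Frankl families with parameters less than
$\ell$, then $|\ff|\ge|\m U|+(s-q)M/4$.
\end{lem}

\begin{proof}
Each such Frankl family has at most $M$ members. In the product
$N_0/\binom nk=\prod_{i=0}^{t-1}\frac{k-i}{n-i}$ the last factor is at most $p$
and the others are at most $1/2$. Therefore
\[
M\le\max_m2^{t+2m}p^mN_0\le2^tN_0\le2p\binom nk\le\frac1{2s}\binom nk,
\]
and any $s$ of these families cover at most half of $\aaa$.

Let $m$ attain the maximum defining $M$, and let $X$ be a uniformly random
$(t+2m)$-set. Observation~\ref{obscell}, applied to all $Q\in\binom X{t+m}$ with
$W=X$, gives $|\m D_X|\ge(1-p)^mM\ge M/2$. On average at least half of $\m D_X$
lies outside the union constructed so far. So we can add $s-q$ Frankl families
to $\m U$, each bringing at least $M/4$ new sets. The result is no larger than
$\ff$.
\end{proof}

\section{Kernels and levels}\label{seckernel}

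\begin{defn}
A set $S$ is a \emph{kernel} if $\ff(S)$ has an $r$-spread subfamily. Every
$F\in\ff$ is itself a kernel, and we fix a kernel $S_F\subset F$ of the smallest
possible size. The \emph{level} of $F$ is $|S_F|-t$, and $\ff_m$ is the family
of all members of $\ff$ of level $m$.
\end{defn}

The following lemma turns a $t$-matching of kernels into a $t$-matching of
$k$-sets.

\begin{lem}\label{lemext}
Let $\m G\subset\aaa$. Let $S_0,\ldots,S_s$ be sets, not necessarily distinct,
such that $g_{ij}:=t-|S_i\cap S_j|>0$ for $i\ne j$, and let
$\m P_i\subset\m G(S_i)$ be $r$-spread. Assume that for each ordered pair
$i\ne j$ either $|S_j\setminus S_i|\le2\ell g_{ij}$ or no member of $\m P_i$
meets $S_j$. Then $\nu(\m G,t)>s$.
\end{lem}

\begin{proof}
A uniformly random $P\in\m P_i$ avoids $S_i$ and contains any given element with
probability at most $1/r$. Under either assumption,
$\E|P\cap S_j|\le2\ell g_{ij}/r\le g_{ij}/(4s)$. By Markov's inequality and the
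union bound, the family
\[
\m P_i':=\{P\in\m P_i:|P\cap S_j|<g_{ij}/2\text{ for all }j\ne i\}
\]
contains at least half of $\m P_i$. Hence it is $(r/2)$-spread.

Colour the elements of $[n]$ independently and uniformly with the colours
$0,\ldots,s$. Since $r/2\ge C_0(s+1)\log_2(kn)$, Theorem~\ref{thmspread} shows
that the $i$-th colour class contains a member of $\m P_i'$ with probability at
least $1-1/n$. As $s+1<n$, there are pairwise disjoint $P_i\in\m P_i'$. The sets
$F_i=S_i\cup P_i$ belong to $\m G$, and for $i\ne j$
\[
|F_i\cap F_j|\le|S_i\cap S_j|+|P_i\cap S_j|+|P_j\cap S_i|<t.\qedhere
\]
\end{proof}

\begin{cor}\label{corker}
Let $m\ge0$. Among any $s+1$ kernels of size at most $t+m$, not necessarily
distinct, some two have at least $t-\lfloor m/\ell\rfloor$ common elements. In
particular, all kernels have size at least $t$, and no $s+1$ kernels of size
less than $t+\ell$ form a $t$-matching.
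\end{cor}

\begin{proof}
Otherwise $g_{ij}\ge\lfloor m/\ell\rfloor+1>m/\ell$ for all $i\ne j$. Then
$|S_j\setminus S_i|\le m+g_{ij}\le2\ell g_{ij}$, and Lemma~\ref{lemext} gives
$\nu(\ff,t)>s$. For the last two assertions take $m=0$ with $s+1$ copies of one
kernel, and $m=\ell-1$, respectively.
\end{proof}

Thus all levels are non-negative. The next lemma is the reason for choosing
$S_F$ as small as possible.

\begin{lem}\label{lemdeg}
For every $m\ge0$ and every set $T$ we have $|\ff_m[T]|\le r^{t+m-|T|}N_m$.
\end{lem}

\begin{proof}
We may assume that $\ff_m[T]\ne\emptyset$. Choose $Y\supset T$ that maximizes
$r^{|Y|}|\ff_m[Y]|$. Then $\ff_m(Y)$ is $r$-spread, so $Y$ is a kernel. It is
contained in a set of level $m$, and hence $|Y|=t+y$ with $y\ge m$. By
\eqref{eqN} and $rp\le1$,
\[
r^{|T|}|\ff_m[T]|\le r^{t+y}|\ff_m[Y]|\le r^{t+y}N_y\le r^{t+m}N_m.\qedhere
\]
\end{proof}

\section{Counting the sets of one level}\label{seccount}

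The main estimate bounds a subfamily of $\ff_m$ by the contribution of a few
cliques and an error term.

\begin{lem}\label{lemcount}
Let $t+m=u+w$, where $m,u,w$ are non-negative integers, and let
$1\le\sigma\le s$. Let $\m G\subset\ff_m$, and assume that
$\m S:=\{S_F:F\in\m G\}$ satisfies $\nu(\m S,u)\le\sigma$. Then there is a
possibly empty family $\m Q\subset\m S$, whose union has at most $u+2w$
elements, such that
\[
|\m G|\le\sigma N_m\big(|\m Q|+2R\big),\qquad\text{where}\quad
R:=\sum_{j=1}^{w}\binom u{w-j}\binom{2w}j^2r^j .
\]
\end{lem}

\begin{proof}
Take a largest $u$-matching $\m B\subset\m S$. Every member of $\m S$
$u$-intersects some member of $\m B$. We cover $\m S$ by classes of two types,
and attach two sets $A,B\in\m S$ to each class.
\begin{itemize}
\item[(I)] For each member of $\m B$, take the sets that $u$-intersect it and no
other member of $\m B$. This class is $u$-intersecting, since otherwise two of
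its sets could replace that member and enlarge $\m B$. Let $A,B$ be two sets of
the class, possibly equal, with the smallest intersection.
\item[(II)] For each pair of distinct $A,B\in\m B$, take the sets that
$u$-intersect both $A$ and $B$.
\end{itemize}
Fix a class and put $\beta=\max\{0,u-|A\cap B|\}$. Then $\beta=0$ for type (I)
and $\beta\ge1$ for type (II). In both cases
$|A\setminus B|=|B\setminus A|\le w+\beta$, and every $S$ in the class satisfies
\[
|S\cap A|\ge|A\cap B|+\beta,\qquad |S\cap B|\ge|A\cap B|+\beta .
\]

Fix $I\subset A\cap B$ of size $u-\beta$. Suppose that a set $S$ of the class
misses exactly $i$ elements of $I$, and put $j=w-i$. Then
$|S\cap A\cap B|\le|A\cap B|-i$, so $S$ has at least $i+\beta$ elements in each
of $A\setminus B$ and $B\setminus A$. Hence $S$ contains a set
$T\subset A\cup B$ made of $u-\beta-i$ elements of $I$, $i+\beta$ elements of
$A\setminus B$ and $i+\beta$ elements of $B\setminus A$. We have
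\[
|T|=u+i+\beta=t+m-(j-\beta),
\]
and $|T|\le|S|=t+m$ gives $\beta\le j\le w$. For a given $j$, the number of
possible sets $T$ is at most
\[
\binom{u-\beta}{i}\binom{w+\beta}{i+\beta}^2\le\binom u{w-j}\binom{2w}j^2 .
\]
By Lemma~\ref{lemdeg}, each of them lies in at most $r^{j-\beta}N_m$ members of
$\m G$. So the sets $S$ of the class with $j\ge1$ account for at most
$r^{-\beta}RN_m$ members of $\m G$.

If $j=0$, then $\beta=0$ and $S=T\subset A\cup B$, where $|A\cup B|\le u+2w$.
Each such $S$ accounts for at most $N_m$ members of $\m G$. Choose a class with
the largest number of such sets $S$, and let $\m Q$ consist of them. There are
at most $\sigma$ classes of type (I) and at most $\binom\sigma2\le\sigma r$
classes of type (II). Therefore
\[
|\m G|\le\sigma\big(|\m Q|+R\big)N_m+\sigma r\cdot r^{-1}RN_m.\qedhere
\]
\end{proof}

Our first application shows that the high levels are small.

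\begin{lem}\label{lemtail}
For every $m\ge\ell$, at most $2^{-m}M$ members of $\ff$ have level $m$ or more.
\end{lem}

\begin{proof}
It suffices to show that $|\ff_m|\le2^{-m-1}M$ for all $m\ge\ell$. Put
$\delta=\min\{t,\lfloor m/\ell\rfloor\}$. We apply Lemma~\ref{lemcount} with
$\m G=\ff_m$, $u=t-\delta$, $w=m+\delta$ and $\sigma=s$. Its hypothesis is
trivial if $u=0$, and follows from Corollary~\ref{corker} otherwise.

Put $\rho=1/(128p)$, so that $\rho\ge r$. The inequality
$\binom ai\le\rho^i(1+1/\rho)^a$ gives
\[
|\m Q|\le\binom{u+2w}w\le e^{t/\rho}(4\rho)^w,\qquad
R\le e^{t/\rho}\rho^w\sum_{j}\binom{2w}j^2\le e^{t/\rho}(16\rho)^w .
\]
Since $16\rho=1/(8p)$ and $N_m\le p^mM$, we get
\[
|\ff_m|\le3se^{128tp}(8p)^{-m-\delta}p^mM
=3se^{128tp}\cdot(8p)^{-\delta}\cdot8^{-m}M .
\]
By the choice of $\ell$, we have $6se^{128tp}\le n2^{200tp}\le2^\ell\le2^m$ and
$(8p)^{-\delta}\le n^{m/\ell}\le2^m$. The claimed bound follows.
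\end{proof}

\section{Proof of the main theorem}\label{secmain}

Let $|X|=t+2x$. We say that a set $B$ \emph{escapes} $X$ if $|B\cap X|<t+x$. If
$F\in\ff\setminus\m D_X$, then $F$ escapes $X$, and so does $S_F$.

\begin{defn}
A sequence $(X_1,\m Q_1),\ldots,(X_q,\m Q_q)$ with $0\le q\le s$ is \emph{dense}
if the following hold for each $i\in[q]$.
\begin{itemize}
\item[(i)] $|X_i|=t+2x_i$, where $0\le x_i<\ell$ and $x_i\le d$.
\item[(ii)] $\m Q_i\subset\binom{X_i}{t+x_i}$ is a family of kernels with
$|\m Q_i|N_{x_i}\ge M/(10\ell)$.
\item[(iii)] Every member of $\m Q_i$ escapes $X_1,\ldots,X_{i-1}$.
\end{itemize}
\end{defn}

\begin{lem}\label{lemgreedy}
Take a dense sequence of length $q$ and subfamilies $\m Q_i'\subset\m Q_i$ with
$|\m Q_i'|\ge|\m Q_i|/2$. Let $\m B$ be a $t$-matching of $s+1-q$ kernels, each
of which escapes $X_1,\ldots,X_q$. Then there are $Q_i\in\m Q_i'$, $i\in[q]$,
which together with $\m B$ form a $t$-matching of size $s+1$.
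\end{lem}

\begin{proof}
We choose $Q_q,Q_{q-1},\ldots,Q_1$ in this order. When $Q_i$ is to be chosen,
the current $t$-matching has at most $s$ members, and by (iii) all of them
escape $X_i$. Write $x=x_i$. For each current member $B$, mark $x+1$ elements of
$X_i\setminus B$. A $(t+x)$-subset of $X_i$ that contains all marked elements
meets each $B$ in at most $t-1$ elements. So it suffices to find such a set in
$\m Q_i'$.

If $x=0$, then $\m Q_i'=\{X_i\}$ and we are done. Otherwise, the number of
$(t+x)$-subsets of $X_i$ that miss a given element is
\[
\binom{t+2x-1}{x-1}\le2\binom{t+2x-2}{x-1}\le\frac{2M}{N_{x-1}}
\le\frac{2pM}{N_x}.
\]
At most $s\ell$ elements are marked. By \eqref{eqsmall} and (ii), the number of
excluded sets is at most $2s\ell pM/N_x<M/(20\ell N_x)\le|\m Q_i'|$.
\end{proof}

\subsection{Finding the cliques}
We show that every dense sequence of length $q<s$ can be extended. Put
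$\sigma=s-q$ and $\m U=\m D_{X_1}\cup\ldots\cup\m D_{X_q}$. By
Lemma~\ref{lemroom} we have $|\ff\setminus\m U|\ge\sigma M/4$. By
Lemma~\ref{lemtail}, at most $M/8$ of these sets have level $\ell$ or more.
Hence for some $m<\ell$ the family $\m G:=\ff_m\setminus\m U$ has at least
$\sigma M/(8\ell)$ members. In particular, $m\le d$.

The members of $\m S=\{S_F:F\in\m G\}$ escape $X_1,\ldots,X_q$. We have
$\nu(\m S,t)\le\sigma$, since otherwise Lemma~\ref{lemgreedy} would give a
$t$-matching of $s+1$ kernels of size less than $t+\ell$, contrary to
Corollary~\ref{corker}. Apply Lemma~\ref{lemcount} with $u=t$ and $w=m$. For
$1\le j\le m$ we have
\[
\binom t{m-j}N_m\le p^j\binom t{m-j}N_{m-j}\le p^jM
\qquad\text{and}\qquad\binom{2m}j^2\le(4\ell^2)^j .
\]
Thus, by \eqref{eqsmall}, the family $\m Q$ given by the lemma satisfies
\[
\frac M{8\ell}\le|\m Q|N_m+2M\sum_{j\ge1}(4\ell^2rp)^j
\le|\m Q|N_m+\frac M{40\ell}.
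\]
That is, $|\m Q|N_m\ge M/(10\ell)$. Let $X$ be a $(t+2m)$-set containing all
members of $\m Q$. Then $(X,\m Q)$ extends the sequence.

\subsection{The remainder is empty}
Starting from the empty sequence, we obtain a dense sequence of length $s$. Put
$\m U=\m D_{X_1}\cup\ldots\cup\m D_{X_s}$, and suppose that
$\ff\not\subset\m U$. Choose $F\in\ff\setminus\m U$ of the smallest level $m$,
and put $Y=S_F$. The kernel $Y$ escapes $X_1,\ldots,X_s$, so
Lemma~\ref{lemgreedy} with $\m B=\{Y\}$ and Corollary~\ref{corker} force
$m\ge\ell$. Since $|\ff|\ge|\m U|$, Lemma~\ref{lemtail} gives
\begin{equation}\label{eqmiss}
|\m U\setminus\ff|\le|\ff\setminus\m U|\le2^{-m}M .
\end{equation}

Fix $i\in[s]$ and put $W_i=X_i\cup Y$, so that $|W_i|\le t+2d+k=2k+d$. The
families $\aaa[Q,W_i]$, $Q\in\m Q_i$, are pairwise disjoint subfamilies of
$\m U$. We have $|W_i\setminus Q|\le x_i+|Y|\le t+2m$ and $tp\le m/200$. So
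Observation~\ref{obscell} gives
\[
|\aaa[Q,W_i]|\ge(1-p)^{t+2m}N_{x_i}\ge2^{-2p(t+2m)}N_{x_i}\ge2^{-m/2}N_{x_i}.
\]
Let $\m Q_i'$ consist of those $Q\in\m Q_i$ for which $\ff$ contains at least
half of $\aaa[Q,W_i]$. By \eqref{eqmiss} and $m\ge\ell\ge200$,
\[
|\m Q_i\setminus\m Q_i'|N_{x_i}\le2^{1-m/2}M\le\frac M{20\ell}.
\]
Hence $|\m Q_i'|\ge|\m Q_i|/2$. By Lemma~\ref{lemgreedy}, there are
$Q_i\in\m Q_i'$ such that $Y,Q_1,\ldots,Q_s$ form a $t$-matching.

We now apply Lemma~\ref{lemext} to $\ff$. Put $S_0=Y$, and let $\m P_0$ be an
$r$-spread subfamily of $\ff(Y)$. For $i\in[s]$ put $S_i=Q_i$ and
$\m P_i=\ff(Q_i,W_i)$. By Observations~\ref{obscell} and~\ref{obshalf}, this
family is $(2p)^{-1}$-spread, and hence $r$-spread. The hypothesis on an ordered
pair $i\ne j$ holds for $j=0$, because the members of $\m P_i$ avoid $Y$. It
holds for $j\ge1$, because $|S_j|<t+\ell$ gives
$|S_j\setminus S_i|<\ell+g_{ij}\le2\ell g_{ij}$. We conclude that
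$\nu(\ff,t)>s$, a contradiction.

Therefore $\ff\subset\m U$, and Theorem~\ref{thmmain} follows. \qed

\begin{thebibliography}{99}

\bibitem{AK} R. Ahlswede and L.~H. Khachatrian, \emph{The complete intersection
theorem for systems of finite sets}, European J. Combin. 18 (1997), 125--136.

\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, \emph{Improved bounds
for the sunflower lemma}, Ann. of Math. 194 (2021), 795--815.

\bibitem{Bell} T. Bell, \emph{The Park--Pham theorem with optimal convergence
rate}, Electron. J. Combin. 30(2) (2023), P2.25.

\bibitem{CLZ} M. Cao, M. Lu and H. Zhang, \emph{Generalizations of the Erd\H os
Matching Conjecture for the $t$-matching number}, arXiv:2508.12679.

\bibitem{DEF} M. Deza, P. Erd\H os and P. Frankl, \emph{Intersection properties
of systems of finite sets}, Proc. London Math. Soc. 36 (1978), 369--384.

\bibitem{E} P. Erd\H os, \emph{A problem on independent $r$-tuples}, Ann. Univ.
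Sci. Budapest. 8 (1965), 93--95.

\bibitem{EKR} P. Erd\H os, C. Ko and R. Rado, \emph{Intersection theorems for
systems of finite sets}, Quart. J. Math. Oxford 12 (1961), 313--320.

\bibitem{F78} P. Frankl, \emph{The Erd\H os--Ko--Rado theorem is true for
$n=ckt$}, Combinatorics (Keszthely, 1976), Colloq. Math. Soc. J\'anos Bolyai 18,
North-Holland, 1978, 365--375.

\bibitem{FK} P. Frankl and A. Kupavskii, \emph{The Hajnal--Rothschild problem},
arXiv:2502.06699.

\bibitem{HR} A. Hajnal and B. Rothschild, \emph{A generalization of the
Erd\H os--Ko--Rado theorem on finite set systems}, J. Combin. Theory Ser. A 15
(1973), 359--362.

\bibitem{KKLS} N. Keller, A. Kupavskii, N. Lifshitz and O. Sheinfeld, \emph{A
complete intersection theorem for large permutation groups}, arXiv:2607.00318.

\bibitem{Kup} A. Kupavskii, \emph{Delta-system method: a survey},
arXiv:2508.20132.

\bibitem{KS} A. Kupavskii and Y. Shubin, \emph{A unified complete
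$t$-intersection theorem for multiply intersecting families}, arXiv:2612.36093.

\bibitem{KZ} A. Kupavskii and D. Zakharov, \emph{Spread approximations for
forbidden intersections problems}, Adv. Math. 445 (2024), 109653.

\bibitem{Rao} A. Rao, \emph{Coding for sunflowers}, Discrete Anal. 2020, Paper
No.~2.

\bibitem{Sae} P. Saengrungkongka, \emph{Extremal $t$-intersecting families of
permutations for large $t$}, arXiv:2605.26051.

\bibitem{W} R.~M. Wilson, \emph{The exact bound in the Erd\H os--Ko--Rado
theorem}, Combinatorica 4 (1984), 247--257.

\end{thebibliography}

\end{document}
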